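\documentclass[11pt,reqno]{amsart}
\usepackage[left=33mm,right=33mm,top=30mm,bottom=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Con}[The]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{A short proof of Aubry's completeness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Aubry's completeness conjecture, devil's staircase, twist map, hyperbolicity, Hausdorff dimension}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Aubry's completeness conjecture, first established by Shi and Xue: if the Mather sets of a twist map are uniformly hyperbolic, then the rotation number is a purely singularly continuous function of the cohomology class. The proof consists of a pigeonhole argument along one orbit and a covering argument. It needs no uniformity in the cohomology class, and shows that the classes with a hyperbolic Mather set and an irrational rotation number always form a set of Hausdorff dimension zero.
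\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Aubry-Mather theory attaches to a twist map, such as the standard map, a family of action-minimizing invariant sets indexed by a real parameter $c$. Their rotation number is the derivative of a convex function $\alpha(c)$. Near an integrable map, many of these sets are invariant circles. Far from integrability, they may all be hyperbolic periodic orbits and Cantor sets. This paper concerns the shape of $\alpha$ in the second regime.

\subsection{Ground states, the devil's staircase and Aubry's conjecture}

\subsubsection{The Frenkel-Kontorova chain and its staircase}
Consider atoms at positions $x_i\in\R$, $i\in\Z$, with formal energy
\[
\sum_i\Big(\tfrac12(x_{i+1}-x_i)^2-k\cos 2\pi x_i\Big).
\]
Equilibria of this chain correspond to orbits of the standard map, and ground states with every mean spacing $\varrho$ exist \cite{ALD}. Their energy per atom $\beta(\varrho)$ is strictly convex \cite{Aubry83}. It is differentiable at irrational $\varrho$ and typically has a corner at each rational \cite{Mather90,Bangert}.

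The Legendre transform of $\beta$ is $\alpha$, and $D\alpha(c)$ is the spacing selected by the chemical potential $c$. Each corner of $\beta$ produces an interval, or \emph{step}, on which $D\alpha$ is constant. The resulting devil's staircase is \emph{complete} if $D\alpha$ is purely singularly continuous, that is, continuous and nonconstant with zero derivative almost everywhere.

\begin{Con}[Aubry \cite{Aubry92}]
The staircase is complete over any interval of parameters whose minimizing orbits form a uniformly hyperbolic set.
\end{Con}

\subsubsection{Earlier work}
Aubry gave a criterion for completeness in terms of the flatness of $\beta$ near rationals, and verified it for large $k$ \cite{Aubry82,Aubry92}. Klempnauer and Schr\"oder \cite{KS} obtained such flatness estimates for stable norms on $\T^2$.

The conjecture was proved by Shi and Xue \cite{SX}, whose proof is the only earlier one that we know. They bound the number of minimizing periodic orbits uniformly in the rotation number. They then glue heteroclinic orbits between neighboring periodic orbits into long loops, and estimate the action of these loops. This yields exponential flatness of $\beta$, uniformly over the rationals, to which they apply Aubry's criterion and a refinement of it.

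\subsection{The main theorems}
As in \cite{SX}, we work with a time-periodic Tonelli Lagrangian $L$ on the circle. By Moser's theorem \cite{Moser}, this setting includes smooth twist maps. Let $\Lambda_c$ be the time-zero section of the Mather set of class $c$; the definitions are recalled in Section \ref{sec:pre}. The first two statements are Theorems 1.5 and 1.6 of \cite{SX}.

\begin{The}\label{thm:main}
Suppose that $\bigcup_{c\in[c_1,c_2]}\Lambda_c$ is uniformly hyperbolic. Then $D\alpha$ is continuous and $D^2\alpha=0$ almost everywhere on $[c_1,c_2]$. Thus $D\alpha:[c_1,c_2]\to\R$ is purely singularly continuous, apart from the trivial case where $[c_1,c_2]$ lies in a single step.
\end{The}

\begin{The}\label{thm:dim}
Under the same hypothesis, $D^2\alpha$ exists on $[c_1,c_2]$ outside a set of Hausdorff dimension zero.
\end{The}

We deduce both from a stronger statement, in which the hyperbolicity constants may depend arbitrarily on $c$.

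\begin{The}\label{thm:pointwise}
For every such Lagrangian $L$, the set
\[
E:=\{c\in\R:\ \Lambda_c\text{ is uniformly hyperbolic and }D\alpha(c)\notin\Q\}
\]
has Hausdorff dimension zero.
\end{The}

The idea is the following. Minimizing orbits do not cross, so hyperbolicity forces an exponentially close return within polynomial time. Closing up this return shows that $\alpha(c)$ is exponentially close to the value at $c$ of one of polynomially many fixed lines with rational slopes. If $D\alpha(c)$ is irrational, the best line must change infinitely often as the precision increases. At each change, $c$ is exponentially close to a point where two of the lines cross. Few numbers $c$ have this property.

The argument uses neither heteroclinic orbits nor a count of periodic orbits, and it bypasses the flatness estimate and Aubry's criterion. Its ingredients have the following precedents.
\begin{itemize}
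\item The interplay of order and hyperbolicity underlies the theorems of MacKay \cite{MacKay} and Fathi \cite{Fathi} that hyperbolic Aubry-Mather sets have dimension zero. Shi and Xue also play the total length of the gaps against expansivity, in order to count periodic orbits \cite[Proposition 3.6]{SX}. Lemma \ref{lem:return} is a finite-time argument of the same kind.
\item Approximating a minimal average by short periodic orbits is a theme of ergodic optimization, studied by Yuan and Hunt \cite{YH} and by Bressaud and Quas \cite{BQ}.
\item The principle that near-ties between periodic orbits are rare, so that a periodic orbit is typically optimal, appears in the work of Bochi and Zhang \cite{BZ}; see also Hao, Koval and Li \cite{HKL}. Lemma \ref{lem:cover} is a one-parameter form of it.
\end{itemize}

Section \ref{sec:pre} states the classical facts that we use, and Section \ref{sec:complete} contains the proofs. The separate results of \cite{SX} on KAM circles and stable norms are not treated here.

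\section{Preliminaries}\label{sec:pre}

\subsection{Mather sets and the $\alpha$-function}
Let $\T=\R/\Z$. A \emph{Tonelli Lagrangian} is a $C^2$ function $L(t,x,v)$ on $\T\times\T\times\R$ which has $\partial_v^2L>0$, is superlinear in $v$, and has a complete Euler-Lagrange flow. Its time-one map $f$ is a $C^1$ diffeomorphism of the cylinder $\T\times\R$, whose flat distance we denote by $d$. Functions on $\T$ are regarded as periodic functions on $\R$. A \emph{trajectory} is a solution $x:\R\to\R$ of the lifted Euler-Lagrange equation, and it \emph{starts at} $(x(0)\bmod 1,\dot x(0))$.

For $c\in\R$, set
\[
\alpha(c):=-\min_\mu\int(L-cv)\,d\mu,\qquad L_c:=L-cv+\alpha(c),
\]
where $\mu$ ranges over the invariant probability measures of the flow. The \emph{Mather set} $\tilde{\mathscr M}(c)$ is the union of the supports of the minimizing measures, and $\Lambda_c\subset\T\times\R$ is its section at $t=0$. We use three classical facts, none of which involves hyperbolicity.

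\begin{Pro}\label{pro:facts}
Let $c\in\R$.
\begin{enumerate}
\item \textup{(Graph theorem \cite{Mather91}.)} The set $\tilde{\mathscr M}(c)$ is nonempty, compact and invariant. The projection $(t,x,v)\mapsto(t,x)$ is injective on it and has a Lipschitz inverse.
\item \textup{(Weak KAM theorem \cite{Bernard08}; see also \cite[Section 1]{Bernard10}.)} There is a Lipschitz function $u_c:\T\to\R$ such that, for every integer $q\geq1$ and every $C^1$ curve $\xi:[0,q]\to\R$,
\begin{equation}\label{eq:dom}
u_c(\xi(q))-u_c(\xi(0))\leq\int_0^qL_c(t,\xi,\dot\xi)\,dt.
\end{equation}
Equality holds for trajectories starting in $\Lambda_c$.
\item \textup{(\cite{Aubry83,Mather91}; see also \cite{Bangert}.)} The function $\alpha$ is convex and of class $C^1$.
\end{enumerate}
\end{Pro}

By (1), two distinct trajectories starting in $\Lambda_c$ never meet, since at a meeting time they would also have the same velocity.

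For $r\in\Q$, let $\beta(r)$ be the infimum of $\frac1q\int_0^qL(t,\xi,\dot\xi)\,dt$ over all integers $p$ and $q\geq1$ with $p/q=r$, and all $C^1$ curves $\xi$ with $\xi(q)=\xi(0)+p$. The left side of \eqref{eq:dom} vanishes on these curves. Hence $\beta(r)$ is finite, and the line of slope $r$ given by
\begin{equation}\label{eq:lines}
\ell_r(c):=cr-\beta(r)\qquad\text{satisfies}\qquad \ell_r(c)\leq\alpha(c)\quad\text{for all }c\in\R.
\end{equation}

\subsection{Hyperbolic sets}
An $f$-invariant set is \emph{uniformly hyperbolic} if the tangent bundle over it has a $Df$-invariant splitting $E^s\oplus E^u$ such that
\[
\|Df^n|_{E^s}\|\leq C\lambda^n,\qquad\|Df^{-n}|_{E^u}\|\leq C\lambda^n\qquad(n\geq0)
\]
for some $C>0$ and $\lambda\in(0,1)$. This property passes to invariant subsets. We need one standard consequence (compare \cite[Section 6.4]{KH}), whose proof we include.

\begin{Lem}\label{lem:hyp}
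Let $\Lambda$ be a compact uniformly hyperbolic set. There are an iterate $g=f^N$ and $\varepsilon>0$ with the following property. If $z,w\in\Lambda$ and $D_m:=\max_{|j|\leq m}d(g^jz,g^jw)\leq\varepsilon$, then $d(z,w)\leq2^{-m}D_m$.
\end{Lem}

\begin{proof}
Choose $N$ with $C^{-1}\lambda^{-N}-C\lambda^N\geq6$. For a tangent vector $v=v^s+v^u$ with $|v^u|\geq|v^s|$, we have $|Dg\,v|\geq6|v^u|\geq3|v|$. If $|v^s|\geq|v^u|$, the same bound holds for $Dg^{-1}$. Since $g^{\pm1}$ are $C^1$ and $\Lambda$ is compact, there is $\varepsilon>0$ such that
\[
\max\{d(gz,gw),\,d(g^{-1}z,g^{-1}w)\}\geq2d(z,w)\qquad\text{for }z,w\in\Lambda\text{ with }d(z,w)\leq\varepsilon.
\]
For $0\leq k<m$, apply this to a pair $(g^jz,g^jw)$ realizing $D_k$. We get $D_{k+1}\geq2D_k$, so $D_m\geq2^mD_0$.
\end{proof}

\section{Completeness of the staircase under hyperbolicity}\label{sec:complete}

\subsection{The proof of the main theorems}
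For $m\geq1$, let
\[
F_m:=\{p/q:\ p,q\in\Z,\ |p|\leq m^3,\ 1\leq q\leq m^3\}.
\]
The theorems follow from two statements, one dynamical and one elementary.

\begin{Pro}[Exponential approximation of the $\alpha$-function]\label{pro:approx}
Suppose that $\Lambda_c$ is uniformly hyperbolic. For every sufficiently large $m$, there is $r\in F_m$ with
\[
\alpha(c)-\ell_r(c)\leq2^{-m}.
\]
\end{Pro}

\begin{Lem}[Covering lemma]\label{lem:cover}
Let $Y$ be the set of $c\in\R$ such that
\[
0<\min_{r\in F_m}\big(\alpha(c)-\ell_r(c)\big)\leq2^{-m}\qquad\text{for all sufficiently large }m,
\]
where the threshold may depend on $c$. Then $Y$ has Hausdorff dimension zero.
\end{Lem}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:dim} and \ref{thm:pointwise}]
By \eqref{eq:lines}, the equality $\alpha(c)=\ell_r(c)$ implies $D\alpha(c)=r$. So for $c\in E$ we have $\alpha(c)>\ell_r(c)$ for all $r\in\Q$, and Proposition \ref{pro:approx} gives $c\in Y$. Theorem \ref{thm:pointwise} now follows from Lemma \ref{lem:cover}.

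Under the hypothesis of Theorem \ref{thm:main}, every $c\in[c_1,c_2]\setminus E$ lies in a level set $\{D\alpha=r\}$ with $r\in\Q$. Since $D\alpha$ is continuous and monotone, each of these level sets is an interval or a point, and $D^2\alpha=0$ in its interior. Thus $D^2\alpha$ exists and vanishes on $[c_1,c_2]$ outside $E$ and countably many endpoints. This exceptional set has Hausdorff dimension zero, and in particular Lebesgue measure zero.
\end{proof}

\subsection{Exponential approximation of the $\alpha$-function}
Fix $c$ such that $\Lambda_c$ is uniformly hyperbolic. All constants in this subsection may depend on $c$, but not on $m$. By Proposition \ref{pro:facts}(1), there is $K$ such that $d(z,w)$ is at most $K$ times the distance between the projections of $z$ and $w$ to $\T$, for all $z,w\in\Lambda_c$.

\subsubsection{A close return}

\begin{Lem}\label{lem:return}
For every sufficiently large $m$, there are $z\in\Lambda_c$ and $1\leq q<m^2$ with
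\[
d(z,f^qz)\leq\frac{3K}{m}\,2^{-m}.
\]
\end{Lem}

\begin{proof}
Let $g=f^N$ and $\varepsilon$ be given by Lemma \ref{lem:hyp}. Take $m\geq2$ with $3K/m\leq\varepsilon$, and put $n=m^2$. Consider $n$ consecutive points $z_i=f^iz_0$, $0\leq i<n$, of any orbit in $\Lambda_c$. If two of them coincide, we are done.

Otherwise they have distinct projections to $\T$. Label the trajectories starting at these points as $y_0,\dots,y_{n-1}$, with $0\leq y_0(0)<\dots<y_{n-1}(0)<1$, and set $y_n:=y_0+1$. These trajectories never meet, so at every time the $n$ gaps $y_{k+1}-y_k$ are positive and add up to $1$. Therefore
\[
\sum_{k=0}^{n-1}\ \sum_{|j|\leq m}\big(y_{k+1}(jN)-y_k(jN)\big)=2m+1,
\]
and for some $k$ the inner sum is at most $(2m+1)/m^2\leq3/m$.

The trajectories $y_k$ and $y_{k+1}$ start, in some order, at points $z_a$ and $z_b$ with $a<b$. By the choice of $k$, we have $d(g^jz_a,g^jz_b)\leq3K/m$ for all $|j|\leq m$. Lemma \ref{lem:hyp} gives the claim with $z=z_a$ and $q=b-a$.
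\end{proof}

\subsubsection{Proof of Proposition \ref{pro:approx}}
Let $V$ bound $|v|$ on $\tilde{\mathscr M}(c)$, and let $A$ bound $|\partial_xL_c|+|\partial_vL_c|$ on $\{|v|\leq V+1\}$. Take $z$ and $q$ from Lemma \ref{lem:return}, and let $x$ be a trajectory starting at $z$. Write
\[
x(q)-x(0)=p+\delta,\qquad p\in\Z,\qquad|\delta|\leq\frac{3K}{m}\,2^{-m}.
\]
For large $m$ we have $|\delta|\leq1$ and $|p|\leq Vm^2+1\leq m^3$, so $r:=p/q\in F_m$.

The curve $\xi(t):=x(t)-\delta t/q$ satisfies $\xi(q)=\xi(0)+p$. On $[0,q]$, both $|\xi-x|$ and $|\dot\xi-\dot x|$ are at most $|\delta|$. Using the definition of $\beta(r)$, and then the equality case of \eqref{eq:dom}, we obtain
\begin{align*}
\alpha(c)-\ell_r(c)&\leq\frac1q\int_0^qL_c(t,\xi,\dot\xi)\,dt
\leq\frac1q\int_0^qL_c(t,x,\dot x)\,dt+A|\delta|\\
&=\frac{u_c(x(0)+\delta)-u_c(x(0))}{q}+A|\delta|
\leq(\Lip u_c+A)\,|\delta|.
\end{align*}
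The last expression is at most $2^{-m}$ once $m\geq3K(\Lip u_c+A)$. \qed

\subsection{The covering lemma}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
The sets $F_m$ increase with $m$. Each has at most $3m^6$ elements, and these are at least $m^{-6}$ apart. For distinct $r,s\in\Q$, let $c_{r,s}$ be the point where $\ell_r=\ell_s$.

Let $c\in Y$, and let $r_m\in F_m$ attain the minimum in the definition of $Y$. These minima are positive and tend to zero, so $r_{m-1}\neq r_m$ for infinitely many $m$. For such an $m$, sufficiently large, put $r=r_{m-1}$ and $s=r_m$. Both $\ell_r(c)$ and $\ell_s(c)$ lie in $[\alpha(c)-2^{1-m},\alpha(c)]$. Hence
\[
|c-c_{r,s}|=\frac{|\ell_r(c)-\ell_s(c)|}{|r-s|}\leq m^6\,2^{1-m}.
\]

Thus, for every $m_0$, the set $Y$ is covered by the intervals of length $m^62^{2-m}$ centered at the points $c_{r,s}$, where $m\geq m_0$ and $r,s$ are distinct elements of $F_m$. There are at most $9m^{12}$ intervals for each $m$, and for every $\theta>0$,
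\[
\sum_{m\geq m_0}9m^{12}\big(m^62^{2-m}\big)^\theta\longrightarrow0\qquad\text{as }m_0\to\infty.
\]
So the $\theta$-dimensional Hausdorff measure of $Y$ is zero for every $\theta>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aubry82} S. Aubry, \emph{The devil's stair case transformation in incommensurate lattices}, in: The Riemann Problem, Complete Integrability and Arithmetic Applications, Lecture Notes in Math. 925, Springer, 1982, 221--245.

\bibitem{Aubry83} S. Aubry, \emph{The twist map, the extended Frenkel-Kontorova model and the devil's staircase}, Phys. D 7 (1983), 240--258.

\bibitem{Aubry92} S. Aubry, \emph{The concept of anti-integrability: definition, theorems and applications to the standard map}, in: Twist Mappings and Their Applications, IMA Vol. Math. Appl. 44, Springer, 1992, 7--54.

\bibitem{ALD} S. Aubry and P. Y. Le Daeron, \emph{The discrete Frenkel-Kontorova model and its extensions. I. Exact results for the ground-states}, Phys. D 8 (1983), 381--422.

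\bibitem{Bangert} V. Bangert, \emph{Geodesic rays, Busemann functions and monotone twist maps}, Calc. Var. Partial Differential Equations 2 (1994), 49--63.

\bibitem{Bernard08} P. Bernard, \emph{The dynamics of pseudographs in convex Hamiltonian systems}, J. Amer. Math. Soc. 21 (2008), 615--669.

\bibitem{Bernard10} P. Bernard, \emph{On the Conley decomposition of Mather sets}, Rev. Mat. Iberoam. 26 (2010), 115--132; arXiv:0807.1593.

\bibitem{BZ} J. Bochi and Y. Zhang, \emph{Ergodic optimization of prevalent super-continuous functions}, Int. Math. Res. Not. (2016), 5988--6017; arXiv:1501.00961.

\bibitem{BQ} X. Bressaud and A. Quas, \emph{Rate of approximation of minimizing measures}, Nonlinearity 20 (2007), 845--853.

\bibitem{Fathi} A. Fathi, \emph{Expansiveness, hyperbolicity and Hausdorff dimension}, Comm. Math. Phys. 126 (1989), 249--262.

\bibitem{HKL} Z. Hao, I. Koval and Z. Li, \emph{Prevalence of the periodicity of maximizing measures}, arXiv:2611.34744 (2026).

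\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{KS} S. Klempnauer and J. P. Schr\"oder, \emph{The stable norm on the 2-torus at irrational directions}, Nonlinearity 30 (2017), 912--942.

\bibitem{MacKay} R. S. MacKay, \emph{Hyperbolic cantori have dimension zero}, J. Phys. A 20 (1987), L559--L561.

\bibitem{Mather90} J. N. Mather, \emph{Differentiability of the minimal average action as a function of the rotation number}, Bol. Soc. Brasil. Mat. 21 (1990), 59--70.

\bibitem{Mather91} J. N. Mather, \emph{Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. 207 (1991), 169--207.

\bibitem{Moser} J. Moser, \emph{Monotone twist mappings and the calculus of variations}, Ergodic Theory Dynam. Systems 6 (1986), 401--413.

\bibitem{SX} T. Shi and J. Xue, \emph{On Aubry's completeness conjecture}, arXiv:2605.00305 (2026).

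\bibitem{YH} G. Yuan and B. R. Hunt, \emph{Optimal orbits of hyperbolic systems}, Nonlinearity 12 (1999), 1207--1224.

\end{thebibliography}
\end{document}
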